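\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat h}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Counting distinct points in monoid orbits in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $S$ be a finite set of polarized endomorphisms that do not all have the same preperiodic points. We prove that a point outside the Zariski closure of the finite orbits is reached from any starting point by only an exponentially small proportion of the words of length $n$ in $S$. Hence every orbit avoiding this proper closed set contains $\gg(\log B)^c$ distinct points of height at most $B$. This holds unconditionally in every dimension. Assuming Lang's conjecture, we also prove the exact asymptotic conjectured by Hindes for general sets of endomorphisms of $\PP^N$ whose degrees are at least four and are not all powers of one integer.
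\end{abstract}
\maketitle

\section{Introduction}

Let $H$ denote the absolute multiplicative Weil height, let $S=\{\phi_1,\dots,\phi_s\}$ be a set of endomorphisms of $\PP^N$ over $\Qb$ of degrees $d_i\geq2$, and let $M_S$ be the monoid they generate. We study the counting function
\[n_S(P,B):=\#\{Q\in\Orb_S(P): H(Q)\leq B\},\qquad \Orb_S(P)=\{f(P):f\in M_S\}.\]
An infinite orbit of a single map has about $\log\log B$ such points. For several maps, Hindes \cite{Hin} bounded $n_S(P,B)$ above by a power of $\log B$. He conjectured \cite[Conjecture 1.3]{Hin} that it is asymptotic to a constant times such a power when $M_S$ is free, the degrees are distinct, and $P$ is sufficiently generic. For $s\geq2$, the natural exponent is the number $b>0$ defined by
\[d_1^{-b}+\dots+d_s^{-b}=1.\]

Counting the \emph{functions} $f$ with $H(f(P))\leq B$ is now well understood for free and for partially commutative monoids \cite{BHZ,Hin26}. To count \emph{points}, one must also bound how many functions take the same value at $P$. On $\PP^1$ this was done for generic sets in \cite{Hin,BHZ}, by applying the theorems of Faltings and Siegel to the curves $\phi_i(x)=\phi_j(y)$; see also \cite{Hom} for polynomials. In higher dimension, Hindes suggested that this approach probably requires the Bombieri--Lang conjecture.

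Our main result bounds these coincidences in every dimension, with no conjecture and no assumption of freeness or genericity. Let $X$ be an irreducible projective variety of dimension $N\geq1$ over $\Qb$. A finite set $S$ of endomorphisms of $X$ is \emph{polarized} if there is an ample line bundle $L$ with $\phi_i^*L\cong L^{\otimes d_i}$ and $d_i\geq2$ for all $i$. Heights and degrees then refer to $L$. We write $S^n$ for the set of words of length $n$, and put
\[E_S:=\text{the Zariski closure of }\{x\in X(\Qb):\Orb_S(x)\text{ is finite}\}.\]
This set is invariant under $S$, and $E_S\neq X$ unless all of the $\phi_i$ have the same preperiodic points; see Proposition \ref{prop:small}.

\begin{theorem}\label{thm:main}
Let $S$ be a polarized set of endomorphisms of $X$. There are constants $C>0$ and $0<\rho<1$, depending only on $S$, such that
\[\#\{w\in S^n: w(P)=Q\}\leq C\rho^ns^n\]
for all $n\geq0$, all $P\in X(\Qb)$ and all $Q\in X(\Qb)\smallsetminus E_S$.
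\end{theorem}

\begin{corollary}\label{cor:count}
Let $S$ be a polarized set whose elements do not all have the same preperiodic points. There is a constant $c=c(S)>0$ such that
\[(\log B)^c\ll n_S(P,B)\ll(\log B)^b\]
whenever $\Orb_S(P)$ avoids $E_S$, and more generally whenever the proportion of $w\in S^n$ with $w(P)\notin E_S$ does not tend to zero. If $E_S$ is finite, then these bounds hold for every infinite orbit.
\end{corollary}

\begin{remark}
Some exceptional set is necessary. The estimate of Theorem \ref{thm:main} fails on every finite orbit, and commuting maps have $n_S(P,B)\ll(\log\log B)^s$. We do not know whether a Zariski dense orbit can fall into a proper subset $E_S$ with probability one. Such an orbit would not be covered by Corollary \ref{cor:count}.
\end{remark}

The method does not give $c=b$. For two maps, however, it gives the right exponent up to a factor depending only on the dimension.

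\begin{theorem}\label{thm:two}
Let $S=\{\phi_1,\phi_2\}$ be polarized, and suppose that the two maps have distinct degrees and different sets of preperiodic points. There is a proper closed subset $Y\subset X$ such that
\[n_S(P,B)\gg(\log B)^{b/(2(N+1)!)}\]
whenever $\Orb_S(P)$ is infinite and has only finitely many points on $Y$.
\end{theorem}

For most sets of maps on $\PP^N$, the set $E_S$ is empty. Let $\Hom_d$ be the variety of endomorphisms of $\PP^N$ of degree $d$.

\begin{theorem}\label{thm:nofinite}
Let $f$ be any endomorphism of $\PP^N$ of degree at least two over a number field $K$, and let $d\geq2$. There is a dense Zariski open set $U\subset\Hom_d$ such that $E_S=\varnothing$ whenever $S$ contains $f$ and some $g\in U(K)$. For such $S$, the bounds of Corollary \ref{cor:count} hold for every $P\in\PP^N(\Qb)$.
\end{theorem}

Because Theorem \ref{thm:main} is uniform in $P$, it also controls orbits in positive characteristic. Hindes and Silverman \cite{HS} bounded from below the reductions of one orbit on which the monoid acts freely. We can treat all orbits at once.

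\begin{corollary}\label{cor:modp}
Let $S$ be a polarized set over a number field $K$ with $E_S=\varnothing$. There are a constant $c>0$ and a set of primes of $K$, having $O(T^{1/2})$ elements of norm at most $T$, with the following property. For every $\pp$ outside this set, every $S$-orbit in $X(\overline{\mathbb F}_\pp)$ has at least $(\mathrm N\pp)^c$ points.
\end{corollary}

Finally, we show that the expected theory of rational points gives the exact asymptotic for general sets. We use the following form of the Bombieri--Lang conjecture.

\begin{conjecture}[Lang]\label{conj:lang}
If $W$ is a variety of general type over a number field $K$, then there is a proper closed subset $W_0\subset W$ such that $(W\smallsetminus W_0)(K')$ is finite for every finite extension $K'/K$.
\end{conjecture}

\begin{theorem}\label{thm:lang}
Assume Conjecture \ref{conj:lang}. Let $N\geq1$, $s\geq2$ and $d_1,\dots,d_s\geq4$. There is a dense Zariski open set $U\subset\prod_i\Hom_{d_i}$ such that, for every $S\in U(\Qb)$, the monoid $M_S$ is free and every infinite orbit in $\PP^N(\Qb)$ satisfies $n_S(P,B)\asymp(\log B)^b$. If the $d_i$ are not all powers of one integer, then
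\[n_S(P,B)\sim a_P(\log B)^b\qquad\text{with }a_P>0.\]
\end{theorem}

\begin{remark}
A proof of the Bombieri--Lang conjecture has recently been announced by Alp\"oge; see the discussion in \cite{Ser}. The strong form above is quoted as a theorem in \cite[Theorem 2.1]{Dist}. We have not checked that work, so we keep Conjecture \ref{conj:lang} as a hypothesis. It is used only for Theorem \ref{thm:lang}.
\end{remark}

We briefly outline the proof of Theorem \ref{thm:main}. We replace $P$ by an arbitrary subvariety $Z$ and induct on its codimension. If the images of $Z$ acquire large height, then the arithmetic B\'ezout inequality shows that short words agreeing on such an image agree on a strictly larger variety, and the induction applies. If the images keep small height, then $Z$ contains small points, and canonical heights at these points tell the words apart. The use of canonical heights to separate words is due to Bell, Huang, Peng and Tucker \cite{BHPT}, and was refined by Beaumont \cite{Bea}. Their results separate words as maps on $X$. The induction is what lets us separate their values at a single point. For Theorem \ref{thm:lang}, we apply the variational method of Ein and Voisin \cite{Ein,Voi} to the varieties $\phi_i(x)=\phi_j(y)$.

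\section{Auxiliary results}

We need three tools: canonical heights attached to sequences, a description of the points that are small for all of these heights, and a height bound for the loci where two words agree.

After replacing $L$ by a power, we may assume that $X\subset\PP^m$, that $L=\mathcal O(1)|_X$, and that $\phi_i$ is given by a tuple $F_i$ of forms of degree $d_i$ with no common zero on $X$. We fix a number field $K$ over which $X$ is defined, and take the $F_i$ with coefficients in $\mathcal O_K$. Each $\phi_i$ is finite and surjective. Let $h\geq0$ be the logarithmic height formed with the Euclidean norm at the archimedean places, so that $h=\log H+O(1)$. Subvarieties are closed and irreducible, and we put $\dd=\max d_i$.

A word $w=\theta_n\cdots\theta_1$ acts as $\theta_n\circ\dots\circ\theta_1$. Its \emph{first letter} is $\theta_1$, and its \emph{initial segments} are the words $w_j=\theta_j\cdots\theta_1$. We use the same notation for infinite sequences $\gamma\in S^{\mathbb N}$. By Tate's telescoping argument \cite[Lemma 2.2]{Hin}, there is a constant $\kappa\geq1$ such that
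\begin{equation}\label{tate}
\left|\frac{h(w(x))}{\deg w}-h(x)\right|\leq\kappa\qquad\text{for all words $w$ and all }x\in X(\Qb).
\end{equation}
Hence Kawaguchi's canonical height \cite{Kaw}, $\hh_\gamma(x)=\lim_n h(\gamma_n(x))/\deg\gamma_n$, exists and satisfies
\begin{equation}\label{can}
\left|\hh_\gamma(x)-\frac{h(\gamma_n(x))}{\deg\gamma_n}\right|\leq\frac{\kappa}{\deg\gamma_n}\qquad(n\geq0).
\end{equation}
In particular, $\gamma\mapsto\hh_\gamma$ is continuous on the compact space $S^{\mathbb N}$ for the uniform distance. If $\gamma'$ consists of $\phi_i$ followed by $\gamma$, then $\hh_{\gamma'}=d_i^{-1}\hh_\gamma\circ\phi_i$. Put $\hh^+=\sup_\gamma\hh_\gamma$. By \eqref{can} and Northcott's theorem, $\hh^+(x)=0$ if and only if $x$ has finite orbit, and in that case $h(x)\leq\kappa$.

We also recall how to count words. For $s\geq2$, the function $R(D)=\#\{w:\deg w\leq D\}$ satisfies $R(D)=1+\sum_iR(D/d_i)$ for $D\geq1$. The renewal theorem \cite[XI.1]{Fel} gives
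\begin{equation}\label{words}
R(D)\asymp D^b,
\end{equation}
and $R(D)/D^b$ converges if the $d_i$ are not all powers of one integer; see also \cite{BHZ}.

The next lemma is the argument of Yuan and Zhang \cite{YZ}, applied to sequences in place of single maps.

\begin{lemma}\label{lem:YZ}
Let $W\subset X$ be a subvariety and let $\gamma,\gamma'\in S^{\mathbb N}$. Suppose that for every $\epsilon>0$ the points with $\hh_\gamma\leq\epsilon$ and $\hh_{\gamma'}\leq\epsilon$ are Zariski dense in $W$. Then $\hh_\gamma=\hh_{\gamma'}$ on $W(\Qb)$.
\end{lemma}

\begin{proof}
We may assume that $k=\dim W\geq1$. Pull back the standard nef metric on $\mathcal O(1)$ by $\gamma_n$ and take its $(\deg\gamma_n)$-th root, using the tuples $F_i$. The resulting metrics on $L$ converge uniformly at every place, and they equal the standard metric outside a fixed finite set of places. Their limit is a nef adelic line bundle $\overline L_1$ with height function $\hh_\gamma$. Define $\overline L_2$ from $\gamma'$ in the same way, and pull both bundles back to the normalization of $W$.

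The essential minimum of $\overline L_1+\overline L_2$ is zero. By Zhang's inequality \cite[Theorem 1.10]{Zh}, the essential minimum is at least the normalized height of the variety, so $(\overline L_1+\overline L_2)^{k+1}\leq0$. The numbers $\overline L_1^{\,j}\overline L_2^{\,k+1-j}$ are non-negative, so they all vanish.

Put $\overline M=\overline L_1-\overline L_2$ and $\overline A=\overline L_1+\overline L_2+\overline N$, where $\overline N$ is pulled back from a bundle of positive degree on the ground field. Then $\overline A$ is ample, the bundles $\overline A\pm\overline M$ are nef, and the line bundle underlying $\overline M$ is trivial. By this triviality $\overline N$ does not contribute to $\overline M^2\overline A^{\,k-1}$, so $\overline M^2\overline A^{\,k-1}=0$. Under these conditions, the arithmetic Hodge index theorem \cite[Theorem 1.3]{YZ} says that a positive multiple of $\overline M$ comes from the ground field. Thus $\hh_\gamma-\hh_{\gamma'}$ is constant on $W(\Qb)$, and the small points show that the constant is zero.
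\end{proof}

The Zariski closures of the sets $\{\hh^+\leq\epsilon\}$ shrink as $\epsilon$ decreases, so they stabilize. Hence there are $\epsilon_0>0$ and a closed set $E^*\supseteq E_S$ such that
\begin{equation}\label{Estar}
E^*=\overline{\{x:\hh^+(x)\leq\epsilon\}}\qquad\text{for all }0<\epsilon\leq\epsilon_0.
\end{equation}

\begin{proposition}\label{prop:small}
The set $E^*$ is invariant under $S$, and there is an integer $r\geq0$ such that $u(E^*)\subset E_S$ for all $u\in S^r$. Moreover, $E_S=X$ if and only if all of the $\phi_i$ have the same preperiodic points.
\end{proposition}

\begin{proof}
Invariance follows from $\hh^+\circ\phi_i\leq d_i\hh^+$. By \eqref{Estar} and Lemma \ref{lem:YZ}, all of the $\hh_\gamma$ agree on each component of $E^*$.

Let $r$ be the number of components, let $W_0$ be one of them, and let $u=\theta_r\cdots\theta_1$. Choose components $W_1,\dots,W_r$ with $\theta_j(W_{j-1})\subset W_j$. Then $W_i=W_j$ for some $i<j$, so $v=\theta_j\cdots\theta_{i+1}$ restricts to a polarized endomorphism of $W_i$. The periodic points of a polarized endomorphism are Zariski dense \cite[Theorem 5.1]{Fak}. At such a point, $\hh_\gamma$ vanishes for the sequence $\gamma$ that repeats $v$, and therefore $\hh^+$ vanishes. Hence $W_i\subset E_S$, and so $u(W_0)\subset E_S$.

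If $E_S=X$, then all of the $\hh_\gamma$ agree, so the canonical heights of the $\phi_i$ have the same zeros. Conversely, if the $\phi_i$ have the same set of preperiodic points, then this set is dense, invariant under $S$ and of bounded height. Its points have finite orbits by Northcott's theorem.
\end{proof}

We measure a subvariety $Z\subset X$ by its essential minimum
\[\mu(Z):=\inf\big\{t:\{x\in Z(\Qb):h(x)\leq t\}\text{ is Zariski dense in }Z\big\}.\]
The map $Z\to w(Z)$ is finite and surjective, so images and preimages of dense sets are dense. Thus \eqref{tate} gives $|\mu(w(Z))/\deg w-\mu(Z)|\leq\kappa$. Since $w(X)=X$, we obtain
\begin{equation}\label{escape}
\mu(X)\leq\kappa,\qquad\text{and}\qquad \mu(Z)>2\kappa\ \Longrightarrow\ \mu(w(Z))>\max\{2\kappa,\kappa\deg w\}\ \text{ for all }w.
\end{equation}

Lastly, we show that coincidences on a variety of large height spread to a larger variety. The same argument lifts coincidences modulo primes; compare \cite{DOSS}. Let $\cX$ be the closure of $X$ in $\PP^m_{\mathcal O_K}$. We call a prime \emph{good} if each $F_i$ has no common zero on the fibre of $\cX$ above it. All but finitely many primes are good.

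\begin{lemma}\label{lem:bezout}
There is a constant $C_1\geq1$ such that the following hold for all $D\geq2$.
\begin{enumerate}
\item[\textup{(1)}] Let $Z\subset X$ be a subvariety of codimension $k$ with $\mu(Z)>C_1D^k$. Then there is a subvariety $Z'\supsetneq Z$ of $X$ such that any two words of degree at most $D$ that agree on $Z$ also agree on $Z'$.
\item[\textup{(2)}] There is a set $\Sigma_D$ of primes, with $\sum_{\pp\in\Sigma_D}\log\mathrm N\pp\leq D^{C_1}$, having the following property. For every good $\pp\notin\Sigma_D$ and every $\bar x\in\cX(\overline{\mathbb F}_\pp)$, there is $x\in X(\Qb)$ such that any two words of degree at most $D$ that agree at $\bar x$ also agree at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $u$, let $F_u=(F_{u,0},\dots,F_{u,m})$ be the corresponding composite of the $F_i$. Let $\mathcal G$ be the set of forms
\[F_{u,i}F_{v,j}-F_{u,j}F_{v,i}\qquad(\deg u,\deg v\leq D).\]
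Two words $u,v$ agree at a point exactly when the forms attached to them vanish there. The set $\mathcal G$ has at most $D^{O(1)}$ elements, each of degree at most $2D$. Choose $C_0\geq0$ with $\|F_i(x)\|\leq e^{C_0}\|x\|^{d_i}$ at all complex embeddings. Induction on the length gives $\|F_u(x)\|\leq e^{C_0(\deg u-1)}\|x\|^{\deg u}$. Hence each $G\in\mathcal G$ is bounded by $e^{O(D)}$ on the unit sphere.

We use the Faltings height $h(\cV)$ of cycles on $\PP^m_{\mathcal O_K}$, taken for the Fubini--Study metric \cite[\S3]{BGS}. It is additive, and non-negative on effective cycles. An integral subscheme of the fibre above $\pp$ has height at least $\log\mathrm N\pp$. If $\cV$ is integral and flat over $\mathcal O_K$, and $G\in\mathcal G$ does not vanish on $\cV$, then
\begin{equation}\label{bezout}
h(\dv G|_\cV)=\deg G\cdot h(\cV)+\int_{\cV(\mathbb C)}\log\|G\|\,\omega_{FS}^{\dim\cV_K}\ \ll\ D\big(h(\cV)+\deg\cV_K\big).
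\end{equation}

Put $\mathcal C_0=\{\cX\}$. Let $\mathcal C_{j+1}$ be the set of flat components of the cycles $\dv G|_\cV$, where $\cV\in\mathcal C_j$ and $G\in\mathcal G$ does not vanish on $\cV$. Then $\mathcal C_{N+1}=\varnothing$. By \eqref{bezout} and B\'ezout's theorem,
\begin{equation}\label{chain}
h(\cV)+\deg\cV_K\ll D^j\quad(\cV\in\mathcal C_j),\qquad\text{and}\qquad\#\mathcal C_j\leq D^{O(1)}.
\end{equation}
Let $\Sigma_D$ be the set of primes lying below a non-flat component of one of these cycles. Summing \eqref{bezout} over $\cV$ and $G$ gives the required bound for $\Sigma_D$.

Now let $\xi$ be a point of the scheme $\cX$ that does not lie above $\Sigma_D$. Choose $\cV\in\mathcal C_j$ containing $\xi$, with $j$ maximal. Every $G\in\mathcal G$ that vanishes at $\xi$ vanishes on $\cV$. Otherwise $\xi$ would lie on a component of $\dv G|_\cV$, and this component would be flat, contradicting maximality.

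For (2), take $\xi$ to be the image of $\bar x$, and let $x$ be any algebraic point of $\cV_K$. For (1), take $\xi$ to be the image of the generic point of $Z$, and let $Z'$ be a geometric component of $\cV_K$ containing $Z$. Suppose that $Z'=Z$, so that $j=k$. By Zhang's theorem \cite[Theorem 1.10]{Zh}, the sum of the successive minima of $h$ on $Z$ is at most $h(\cV)/([K:\mathbb Q]\deg\cV_K)$. These minima are non-negative, and one of them is $\mu(Z)$. Hence $\mu(Z)\ll D^k$ by \eqref{chain}, which contradicts the hypothesis if $C_1$ is large enough.
\end{proof}

\section{Height-counting in orbits}

We prove Theorem \ref{thm:main} in a form suited to induction. Call $(Z,\psi)$ an \emph{admissible pair} if $Z\subset X$ is a subvariety and $\psi:Z\to X$ is a morphism with $\psi(Z)\not\subset E^*$. Put
\[\mathcal W_n(Z,\psi)=\{w\in S^n:w|_Z=\psi\},\qquad p_k(n)=\sup\ s^{-n}\,\#\mathcal W_n(Z,\psi),\]
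where the supremum is over admissible pairs with $\operatorname{codim}Z\leq k$. Set $p_{-1}=0$.

Suppose that $v\in S^j$ is an initial segment of some word in $\mathcal W_n(Z,\psi)$. Since $Z\to v(Z)$ is surjective, all continuations of $v$ have the same restriction $\psi'$ to $v(Z)$. Thus
\begin{equation}\label{markov}
\{w'\in S^{n-j}:w'v\in\mathcal W_n(Z,\psi)\}=\mathcal W_{n-j}(v(Z),\psi'),
\end{equation}
and $(v(Z),\psi')$ is again admissible.

The following lemma deals with subvarieties of small height. Fix an integer $t\geq1$ with $6\kappa2^{-t}\leq\epsilon_0$.

\begin{lemma}\label{lem:block}
Let $(Z,\psi)$ be admissible and let $n\geq t$. There is a word $u\in S^t$ such that either $\mu(u(Z))>2\kappa$, or $u$ is not an initial segment of any word in $\mathcal W_n(Z,\psi)$.
\end{lemma}

\begin{proof}
Suppose not. Then each $u\in S^t$ satisfies $\mu(u(Z))\leq2\kappa$ and is an initial segment of some $w^u\in\mathcal W_n(Z,\psi)$. Since $E^*$ is invariant and $\psi(Z)\not\subset E^*$, we have $Z\not\subset E^*$. We claim that some $y\in Z(\Qb)\smallsetminus E^*$ satisfies
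\begin{equation}\label{allsmall}
\frac{h(u(y))}{\deg u}\leq5\kappa2^{-t}\qquad\text{for all }u\in S^t.
\end{equation}
This is clear if $Z$ is a point. Otherwise, the words $w^u$ all have the same degree $D$, because $\psi^*L\cong L^{\otimes\deg w^u}|_Z$ and $L|_Z$ is ample. Applying \eqref{tate} to the part of $w^u$ that follows $u$, we get
\[\left|\frac{h(\psi(y))}{D}-\frac{h(u(y))}{\deg u}\right|\leq\kappa2^{-t}\qquad\text{for all }y\in Z(\Qb)\text{ and }u\in S^t.\]
Fix $u'\in S^t$. The points $y\in Z$ with $h(u'(y))\leq3\kappa$ are dense, so we may choose one outside $E^*$. The last inequality, used for $u'$ and for $u$, gives \eqref{allsmall}.

Now \eqref{can} and \eqref{allsmall} imply that $\hh^+(y)\leq6\kappa2^{-t}\leq\epsilon_0$. Hence $y\in E^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\alpha\leq1/3$ with $\dd^{N\alpha}<2^{1/3}$, and put $q=\lfloor n/3\rfloor$ and $\ell=\lfloor\alpha n\rfloor$. We show that
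\begin{equation}\label{recursion}
p_k(n)\leq(1-s^{-t})^{\lfloor q/t\rfloor}+p_{k-1}(\ell)\qquad(0\leq k\leq N)
\end{equation}
for all $n$ that are large in terms of $S$. Let $(Z,\psi)$ be admissible, with $\operatorname{codim}Z\leq k$. Call $w\in\mathcal W_n(Z,\psi)$ \emph{low} if $\mu(w_q(Z))\leq2\kappa$, and \emph{high} otherwise.

\smallskip
\noindent\textbf{Case (1): low words.} By \eqref{escape}, a low word has $\mu(w_j(Z))\leq2\kappa$ for all $j\leq q$. Consider its first $\lfloor q/t\rfloor$ blocks of length $t$. Once the preceding blocks are fixed, \eqref{markov} and Lemma \ref{lem:block} exclude at least one of the $s^t$ choices for the next block. Hence there are at most $(1-s^{-t})^{\lfloor q/t\rfloor}s^n$ low words.

\smallskip
\noindent\textbf{Case (2): high words.} If $k=0$ there are none, by \eqref{escape}. Otherwise, let $w$ be high and put $v=w_{n-\ell}$. Since $n-\ell-q\geq n/3$, we see from \eqref{escape} that
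\[\mu(v(Z))>\kappa2^{n/3}>C_1\dd^{\ell N}\]
for $n$ large. Apply Lemma \ref{lem:bezout}(1) to $v(Z)$ with $D=\dd^\ell$. It gives a subvariety $Z'\supsetneq v(Z)$ on which all of the words in $\mathcal W_\ell(v(Z),\psi')$ have the same restriction $\psi''$. The pair $(Z',\psi'')$ is admissible, because $\psi''(Z')\supseteq\psi(Z)$, and $Z'$ has codimension at most $k-1$. By \eqref{markov}, the segment $v$ therefore has at most $p_{k-1}(\ell)s^\ell$ continuations. Summing over $v$ gives at most $p_{k-1}(\ell)s^n$ high words.

\smallskip
This proves \eqref{recursion}. By induction on $k$, each $p_k(n)$ decays exponentially in $n$.

Finally, let $Q\notin E_S$ and let $r$ be as in Proposition \ref{prop:small}. If $u\in S^r$ and $u(Q')=Q$, then $Q'\notin E^*$, so the map $P\mapsto Q'$ defines an admissible pair. The number of such $(u,Q')$ is bounded independently of $Q$, since the maps $u$ are finite. Hence $\#\{w\in S^n:w(P)=Q\}\ll p_N(n-r)s^{n-r}$ for $n\geq r$, and the theorem follows.
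\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By Northcott's theorem, every orbit is the union of a finite set and finitely many orbits of points of height greater than $2\kappa$. The upper bound then follows from \eqref{tate} and \eqref{words}.

Since $E_S$ is invariant, the proportion of $w\in S^n$ with $w(P)\notin E_S$ is non-increasing in $n$. If it does not tend to zero, then Theorem \ref{thm:main} shows that these words take $\gg\rho^{-n}$ distinct values at $P$. Each value has logarithmic height at most $\dd^n(h(P)+\kappa)$. This gives the lower bound with $c=\log(1/\rho)/\log\dd$.

If $E_S$ is finite, then its points have height at most $\kappa$. Every infinite orbit contains a point of height greater than $2\kappa$, and the orbit of that point avoids $E_S$ by \eqref{escape}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modp}]
Let $\pp\notin\Sigma_{\dd^n}$ be good. By Lemma \ref{lem:bezout}(2) and Theorem \ref{thm:main}, the words of length $n$ take at least $C^{-1}\rho^{-n}$ values at every point of $\cX(\overline{\mathbb F}_\pp)$. For $\pp$ of large norm, let $n(\pp)$ be the largest $n$ with $\dd^{C_1n}\leq(\mathrm N\pp)^{1/2}$. Then $C^{-1}\rho^{-n(\pp)}\geq(\mathrm N\pp)^c$ for a suitable $c>0$. The number of primes of norm at most $T$ with $\pp\in\Sigma_{\dd^{n(\pp)}}$ is
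\[\ll\sum_{n\,:\,\dd^{C_1n}\leq T^{1/2}}\dd^{C_1n}\ll T^{1/2}.\qedhere\]
\end{proof}

For two maps we can separate all words in the low case, and this yields an explicit exponent.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We begin with an argument in the spirit of Beaumont \cite{Bea}. Let $\mathcal H=\{\hh_\gamma:\gamma\in S^{\mathbb N}\}$, and let $\mathcal H_i$ be the part coming from sequences with first letter $\phi_i$. For the uniform distance, $\mathcal H$ has finite diameter $\delta$, and $\mathcal H_i$ has diameter at most $\delta/d_i$. We have $\delta>0$, because the two maps have different preperiodic points. Since $1/d_1+1/d_2<1$, the sets $\mathcal H_1$ and $\mathcal H_2$ are disjoint.

Thus, if $\gamma$ and $\gamma'$ have different first letters, Lemma \ref{lem:YZ} gives $\epsilon>0$ for which $\{\max(\hh_\gamma,\hh_{\gamma'})\leq\epsilon\}$ is not dense in $X$. This set contains the corresponding set, with $\epsilon/2$ in place of $\epsilon$, for all nearby pairs. By compactness, there are $\eta>0$ and a proper closed set $Y$ such that
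\begin{equation}\label{Y}
\{\max(\hh_\gamma,\hh_{\gamma'})\leq\eta\}\subset Y\qquad\text{whenever $\gamma$ and $\gamma'$ have different first letters.}
\end{equation}
Fix an integer $a\geq1$ with $4\kappa2^{-a}\leq\eta$.

Call a subvariety \emph{clear} if it contains a point of height greater than $2\kappa$ whose orbit avoids $Y$. Images of clear subvarieties under words are clear, and so are larger subvarieties. Define $\lambda_0=1$ and $\lambda_k=(k+1)\lambda_{k-1}+1$. We prove by induction on $k$ that
\begin{equation}\label{clear}
\#\{w|_Z:\deg w\leq D\}\gg D^{b/\lambda_k}
\end{equation}
uniformly over clear $Z$ of codimension at most $k$. Since the $\lambda_k$ increase, we may assume that $Z$ has codimension exactly $k$. Let $D_1\geq2$.

\smallskip
\noindent\textbf{Case (1):} $\mu(w(Z))\leq2\kappa$ whenever $\deg w\leq\dd^aD_1$. This always holds if $k=0$, and it forces $\dim Z\geq1$. We claim that the words of degree at most $D_1$ have distinct restrictions to $Z$.

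Two distinct words that agree on $Z$ have the same degree. They can therefore be written as $uz$ and $vz$, where $u$ and $v$ have the same degree, have different first letters, and agree on $z(Z)$. Let $\gamma$ and $\gamma'$ consist of $u$ and $v$ respectively, followed by $\phi_1$ forever. Then $\hh_\gamma=\hh_{\gamma'}$ on $z(Z)$. The points $y\in z(Z)$ with $h(\phi_1^au(y))\leq3\kappa$ are dense, and they satisfy $\hh_\gamma(y)\leq\eta$ by \eqref{can}. So $z(Z)\subset Y$ by \eqref{Y}, which is impossible because $Z$ is clear. The claim follows, and \eqref{words} gives $\gg D_1^b$ restrictions.

\smallskip
\noindent\textbf{Case (2):} $\mu(w(Z))>2\kappa$ for some $w$ of degree at most $\dd^aD_1$. Put $D_2=D_1^{\lambda_{k-1}}$. By \eqref{escape}, following $w$ by a suitable power of $\phi_1$ gives a word $w'$ with
\[\deg w'\ll D_1D_2^k\qquad\text{and}\qquad\mu(w'(Z))>C_1D_2^k.\]
By Lemma \ref{lem:bezout}(1) and the induction hypothesis, the words of degree at most $D_2$ have $\gg D_1^b$ distinct restrictions to $w'(Z)$. Composing with $w'$, we obtain $\gg D_1^b$ distinct restrictions to $Z$ from words of degree $\ll D_1D_2^{k+1}=D_1^{\lambda_k}$.

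\smallskip
This proves \eqref{clear}. Now suppose that $\Orb_S(P)$ is infinite and meets $Y$ in a finite set. By \eqref{tate}, any point of this orbit with sufficiently large height is clear. Applying \eqref{clear} to such a point gives $n_S(P,B)\gg(\log B)^{b/\lambda_N}$. Finally, $\lambda_N=(N+1)!\sum_{j=1}^{N+1}1/j!<2(N+1)!$.
\end{proof}

\section{Monoid orbits for general sets of maps}

In this section $X=\PP^N$. We first show that finite orbits usually do not exist.

\begin{proof}[Proof of Theorem \ref{thm:nofinite}]
Let $\Gamma\subset\Hom_d\times\PP^N$ be the set of $(g,x)$ such that the orbit of $x$ under $\{f,g\}$ lies on a hypersurface of degree $2d$. This is a rank condition on the values of the monomials of degree $2d$ along the orbit, so $\Gamma$ is closed. Hence its image $\Gamma_0\subset\Hom_d$ is closed. We claim that $\Gamma_0\neq\Hom_d$.

An endomorphism of degree at least two defined over $\Qb$ has only countably many preperiodic subvarieties over $\mathbb C$. Indeed, a periodic subvariety is the closure of its periodic points \cite[Theorem 5.1]{Fak}, which are algebraic, and a preperiodic subvariety is a component of an iterated preimage of a periodic one. Fix $g_0\in\Hom_d(\Qb)$. For proper subvarieties $W$ and $W_0$, the condition $\sigma(W_0)\subset W$ defines a proper closed subset of $\mathrm{PGL}_{N+1}$. So there is $\sigma\in\mathrm{PGL}_{N+1}(\mathbb C)$ such that $f$ and $g=\sigma g_0\sigma^{-1}$ have no common proper preperiodic subvariety. But a component of maximal dimension of an orbit closure is preperiodic for both maps. Hence all orbits of $\{f,g\}$ are dense, and $g\notin\Gamma_0$.

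Now let $g\in\Hom_d(K)\smallsetminus\Gamma_0$, and suppose that $\{f,g\}$ has a finite orbit $O$. The points of $O$ are preperiodic for $f$, so their heights are bounded in terms of $f$. Consider the linear equations
\[G(x)\wedge g(x)=0\qquad(x\in O)\]
in the coefficients of a tuple $G$ of forms of degree $d$. Each equation has bounded height, since $x$ and $g(x)$ lie in $O$. As $O$ lies on no hypersurface of degree $2d$, any solution satisfies $G\wedge g=0$ identically. The coordinates of $g$ are coprime, so $G$ is a scalar multiple of $g$. By Cramer's rule, the height of $g$ is bounded in terms of $f$ and $d$. Northcott's theorem leaves finitely many such $g$, and we let $U$ be the complement of $\Gamma_0$ and of these maps.
\end{proof}

We turn to Theorem \ref{thm:lang}. Let $\mathcal A_d$ be the open subset of $H^0(\PP^N,\mathcal O(d))^{N+1}$ consisting of the tuples with no common zero. We consider two families $\cV^\circ\to\cB$, where $x$ and $y$ range over $\PP^N$:
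\begin{align*}
\text{(I)}\quad&\cB=\mathcal A_d\times\mathcal A_e,&\cV^\circ&=\{(F,G,x,y):F(x)\wedge G(y)=0\};\\
\text{(II)}\quad&\cB=\mathcal A_d,&\cV^\circ&=\{(F,x,y):x\neq y,\ F(x)\wedge F(y)=0\}.
\end{align*}
The next proposition is unconditional. It takes the place of the genus computations used in \cite{Hin}.

\begin{proposition}\label{prop:gentype}
Let $d,e\geq4$. In either family, let $\cZ\subset\cV^\circ$ be a subvariety that dominates $\cB$ with general fibre of positive dimension. Then every component of the general fibre of $\cZ$ is of general type.
\end{proposition}

\begin{proof}
In each case we construct a smooth variety $\cV$, projective of relative dimension $N$ over $\cB$, that contains $\cV^\circ$ as a dense open set. We then show that $T\cV$ is spanned on $\cV^\circ$ by global sections of bundles $T\cV\otimes\mathcal O(A)$, where $A$ runs through a short list of \emph{twists}.

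These data are used as follows \cite{Ein,Voi}. Let $\widetilde\cZ\to\cV$ be a resolution of the closure of $\cZ$. Over a general point of $\cB$, let $V$ be the fibre of $\cV$ and let $Z$ be a component of the fibre of $\widetilde\cZ$. Both are smooth with trivial normal bundle. Put $j=N-\dim Z\leq N-1$. At a general point of $Z$, the map $\widetilde\cZ\to\cV$ is an immersion, and we can complete $T\widetilde\cZ$ to $T\cV$ by $j$ of our sections, with twists $A_1,\dots,A_j$. Taking the determinant gives a non-zero section of $K_Z-K_V+\sum A_i$ on $Z$. So it suffices to show that
\begin{equation}\label{big}
K_V-A_1-\dots-A_j\quad\text{is big on }Z.
\end{equation}

Let $\xi_x$ and $\xi_y$ be the hyperplane classes of the two factors. We write $\ell_x$ for any of the linear forms $x_iX_k-x_kX_i$, and similarly $\ell_y$.

\smallskip
\noindent\textbf{Family (I).} Take $\cV=\cV^\circ$. It is the preimage of the diagonal under the submersion $(F,G,x,y)\mapsto([F(x)],[G(y)])$, so it is smooth. On $V$ we have $d\xi_x=e\xi_y=:\xi$, and this class is ample. By adjunction,
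\[K_V\equiv(N+1)\Big(1-\frac1d-\frac1e\Big)\xi.\]
Linear changes of the coordinates $x$, of the coordinates $y$, and of the common target act on $\cV$, as does scaling of $G$. These actions give vector fields of twist $0$. Modulo them, any tangent vector can be reduced to one with $\dot x=\dot y=0$, then also $\dot F(x)=0$, and finally $\dot G(y)=0$. The tuples $\dot F$ vanishing at $x$ are spanned by those having a single non-zero entry, equal to $\ell_x$ times a monomial. Each of these defines a section of $T\cV\otimes\mathcal O(\xi_x)$, and the same applies to $\dot G$. So the twists are $0$, $\xi/d$ and $\xi/e$. The class in \eqref{big} is thus a multiple of $\xi$ with coefficient at least $(N+1)/2-(N-1)/4>0$.

\smallskip
\noindent\textbf{Family (II).} Let $\Pi$ be the blow-up of $\PP^N\times\PP^N$ along the diagonal, with exceptional divisor $\Delta$. The forms $\ell_x(y)$ generate the ideal of $\Delta$, so $\xi_x+\xi_y-\Delta$ is base point free. On $\cB\times\Pi$, let $\mathcal Q$ be the quotient of $\mathcal O^{N+1}$ by the line spanned by $F(x)$. It has rank $N$ and determinant $\mathcal O(d\xi_x)$. The section $F(y)$ of $\mathcal Q(d\xi_y)$ vanishes on $\Delta$, so it defines a section $\sigma$ of $\mathcal Q(d\xi_y-\Delta)$. Let $\cV$ be the zero scheme of $\sigma$.

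Varying $F$ by tuples that vanish at $x$ leaves the fibre of $\mathcal Q$ fixed and moves $\sigma$ in every direction. Hence $\cV$ is smooth over $\Pi$, of codimension $N$ in $\cB\times\Pi$, and $\cV^\circ$ is dense in it. On $V$ we have $\xi_x\equiv\xi_y$. Since $K_\Pi=-(N+1)(\xi_x+\xi_y)+(N-1)\Delta$, adjunction gives
\[K_V=K_\Pi+d\xi_x+N(d\xi_y-\Delta)\equiv(N+1)(d-2)\xi_x-\Delta.\]

Linear changes of the source and of the target act on $\cV$. At a point with $x\neq y$, the source action reduces any tangent vector to one with $\dot x=\dot y=0$. The target action then gives $\dot F(x)=0$, so that $\dot F(y)$ is a multiple of $F(y)$. A change of the source that fixes the vector $x$ and scales the vector $y$ gives $\dot F(y)=0$. The forms of degree $d$ vanishing at $x$ and $y$ are spanned by the products of $\ell_x\ell_y$ with monomials. These define sections of $T\cV\otimes\mathcal O(\xi_x+\xi_y)$, since tangency along $\cV^\circ$ extends to its closure. So the twists are $0$ and $\xi_x+\xi_y\equiv2\xi_x$.

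If $i\leq N-1$ of the chosen twists are non-zero, then the class in \eqref{big} is numerically
\[\big((N+1)(d-2)-2i-2\big)\xi_x+(\xi_x+\xi_y-\Delta).\]
The first coefficient is at least $2$, and the second term is nef. Moreover, $2\xi_x\equiv\xi_x+\xi_y$ is big on $Z$, because $Z$ maps birationally onto its image in $\PP^N\times\PP^N$. This proves \eqref{big}.
\end{proof}

Proposition \ref{prop:gentype} describes only very general fibres, and these need not be defined over $\Qb$. To reach a Zariski open set of fibres, we apply Lang's conjecture to total spaces, an idea that goes back to Caporaso, Harris and Mazur \cite{CHM}.

\begin{lemma}\label{lem:finite}
Assume Conjecture \ref{conj:lang}, and let $d,e\geq4$. In either family there is a dense open subset of $\cB$ such that the fibre of $\cV^\circ$ over each of its algebraic points has finitely many points over every number field of definition.
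\end{lemma}

\begin{proof}
Choose an \'etale map $\cB'\to\cB$ with $\cB'$ irreducible and of general type. For example, take an open subset of a double cover of projective space branched along a smooth hypersurface of large even degree. Call a subvariety of a closed fibre of $\cV^\circ\times_\cB\cB'\to\cB'$ \emph{special} if it has positive dimension and has dense rational points over some number field. Let $\Omega$ be the Zariski closure of the union of all special subvarieties.

Suppose that a component $W$ of $\Omega$ dominates $\cB'$. The special subvarieties contained in $W$ have dense union in $W$, so the general fibre of $W\to\cB'$ has positive dimension. Its components are of general type, by Proposition \ref{prop:gentype} applied to the closure of the image of $W$ in $\cV^\circ$. Pass to smooth projective models and take the Stein factorization. Its base is generically finite over $\cB'$, hence of general type. A fibre space whose base and general fibre are of general type is itself of general type \cite{Vie}, so $W$ is of general type. Conjecture \ref{conj:lang} now places all special subvarieties of $W$ in one proper closed subset, a contradiction.

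Hence $\Omega$ does not dominate $\cB'$. The complement of the closure of its image maps onto a dense open subset of $\cB$. Fibres over this open set contain no special subvariety, so they have finitely many points over each number field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lang}]
Apply Lemma \ref{lem:finite} to family (I) for each pair of indices and to family (II) for each index. We obtain a dense open set $U$ with the following property. Let $S\in U(\Qb)$, and let $K$ be a number field over which $S$ and $P$ are defined. Then there is $T_0\geq\max\{2\kappa,h(P)\}$ such that each $Q\in\PP^N(K)$ with $h(Q)>T_0$ equals $\phi_i(x)$ for at most one pair $(i,x)$ with $x\in\PP^N(K)$.

Suppose that $\Orb_S(P)$ is infinite, and let $O^+$ be the set of its points with $h>T_0$. Each point of $O^+$ has exactly one such pair $(i,x)$, and $x$ lies in the orbit. By \eqref{tate}, every $\phi_i$ strictly increases heights on $O^+$. Let $O_0\subset O^+$ consist of the points whose predecessor $x$ has height at most $T_0$. By Northcott's theorem, $O_0$ is finite, and taking predecessors leads from any point of $O^+$ into $O_0$. Therefore
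\[(w,Q)\longmapsto w(Q)\]
is a bijection from $\{\text{words}\}\times O_0$ onto $O^+$. Since infinite orbits exist, $M_S$ is free.

It remains to estimate $R_Q(T)=\#\{w:h(w(Q))\leq T\}$ for $Q\in O_0$. This is the function count of \cite{BHZ}, and we include the short argument. Splitting off the first $k\geq1$ letters and using \eqref{tate}, we find that
\[\sum_{u\in S^k}R\Big(\frac{T}{h(u(Q))+\kappa}\Big)\leq R_Q(T)\leq\sum_{u\in S^k}R\Big(\frac{T}{h(u(Q))-\kappa}\Big)+O_k(1).\]
Thus $R_Q(T)\asymp T^b$ by \eqref{words}. Now suppose that the $d_i$ are not all powers of one integer, so that $R(D)/D^b$ converges. Since $h(u(Q))\geq2^k\kappa$, the ratio of the upper and lower limits of $R_Q(T)/T^b$ is at most $\big((2^k+1)/(2^k-1)\big)^b$. Letting $k\to\infty$ shows that $R_Q(T)/T^b$ has a positive limit. Summing over $Q\in O_0$ and putting $T=\log B+O(1)$ completes the proof.
\end{proof}

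\begin{thebibliography}{99}
\bibitem{Bea} A. Beaumont, \emph{A uniform Tits alternative for endomorphisms of the projective line}, arXiv:2504.14263.
\bibitem{BHZ} J. Bell, W. Hindes and X. Zhong, \emph{Counting points by height in semigroup orbits}, arXiv:2305.04960.
\bibitem{BHPT} J. Bell, K. Huang, W. Peng and T. Tucker, \emph{A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. 26 (2024), 4903--4922.
\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.
\bibitem{DOSS} C. D'Andrea, A. Ostafe, I. Shparlinski and M. Sombra, \emph{Reductions modulo primes of systems of polynomial equations and algebraic dynamical systems}, Trans. Amer. Math. Soc. 371 (2019).
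\bibitem{Ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988), 163--169.
\bibitem{Fak} N. Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003), 109--122.
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Hin} W. Hindes, \emph{Counting points of bounded height in monoid orbits}, with an appendix by U. Zannier, arXiv:2006.08563.
\bibitem{Hin26} W. Hindes, \emph{Arithmetic growth in partially commutative semigroups of endomorphisms}, arXiv:2610.02348.
\bibitem{HS} W. Hindes and J. Silverman, \emph{The size of semigroup orbits modulo primes}, Pacific J. Math. 325 (2023).
\bibitem{Kaw} S. Kawaguchi, \emph{Canonical heights for random iterations in certain varieties}, Int. Math. Res. Not. (2007).
\bibitem{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.
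\bibitem{Voi} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996), 200--213.
\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017), 1123--1171; numbering as in arXiv:1304.3538.
\bibitem{Zh} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.
\bibitem{Hom} \emph{Semigroups of homotheties, monomials, and polynomials under composition}, arXiv:2612.06467.
\bibitem{Ser} \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
\bibitem{Dist} \emph{On rational distance sets in Euclidean space (Erd\H{o}s Problem 212)}, arXiv:2612.20755.
\end{thebibliography}
\end{document}
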